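\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\kk{\Bbbk}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\GG{\mathcal{G}}
\def\XX{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\rC{\tilde C}
\def\rH{\tilde H}
\def\rSP{\overline{SP}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

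\begin{document}

\title[Symmetric products and degeneration]{Symmetric products and degeneration\\in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz proved that \(\Gamma\)-products of equivariantly formal \(G\)-spaces are equivariantly formal. We extend this theorem to actions that are non-trivial in cohomology, and we answer Baird's question whether degeneration of the Serre spectral sequence of the Borel construction passes to \(\Gamma\)-products. For a finite group~\(G\) and coefficients of characteristic~\(p\), it passes to all \(\Gamma\)-products if and only if \(p\nmid|G|\). It passes to all symmetric products if and only if either \(p\nmid|G|\), or \(p\le3\) and \(G\) has a self-centralizing subgroup of order~\(p\). We also settle the case of compact Lie groups in characteristic~\(0\). As an application, \(\Gamma\)-products of Galois-maximal real varieties are Galois-maximal if \(\Gamma\) has no element of order~\(4\), but not in general.
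\end{abstract}

\maketitle

\section{Statement of the results}

Consider a quasi-projective complex variety~\(X\) on which \(\Z_{2}\) acts by an anti-holomorphic involution~\(\tau\). The real locus satisfies
\begin{equation}
  \dim H^{*}(X^{\tau};\Z_{2}) \le \dim H^{1}\bigl(\Z_{2};H^{*}(X;\Z_{2})\bigr) \le \dim H^{*}(X;\Z_{2}).
\end{equation}
The variety is Galois-maximal if the first inequality is an equality, and maximal if both are. Galois-maximality is equivalent to the degeneration of the Serre spectral sequence of the Borel construction at the second page~\cite{Krasnov}.

For a subgroup~\(\Gamma\subset S_{n}\) we write \(X^{\Gamma}=X^{n}/\Gamma\) for the \(\Gamma\)-product of~\(X\); the choice \(\Gamma=S_{n}\) gives the symmetric product~\(SP^{n}(X)\). Extending work of Biswas--D'Mello~\cite{BD} on curves, Franz showed that \(\Gamma\)-products of maximal varieties are maximal. His theorem is in fact topological, and we need some terminology to state it.

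All (co)homology has coefficients in a field~\(\kk\) of characteristic~\(p\ge0\). Field extensions do not affect degeneration, so we take \(\kk=\Q\) or~\(\kk=\Z_{p}\). Let \(G\) be a topological group. By a \(G\)-complex we mean a CW~complex~\(X\) on which \(G\) acts continuously. We call \(X\) \emph{degenerate} if the Serre spectral sequence of \(X\to X_{G}\to BG\) degenerates at the second page. It is equivariantly formal if in addition \(G\) acts trivially on the homology~\(H(X)\). Franz's theorem~\cite[Thm.~1.1]{Franz} says that \(X^{\Gamma}\) is equivariantly formal whenever \(X\) is.

Let us say that \emph{degeneration passes to \(\Gamma\)-products} (for given \(G\) and~\(\kk\)) if \(X^{\Gamma}\) is degenerate for every degenerate \(G\)-complex~\(X\). Baird asked whether this is always so~\cite[Question~1.7]{Franz}, that is, whether one can drop the triviality of the action on~\(H(X)\). The known cases beyond Franz's theorem concern \(G=\Z_{2}\) and \(\Gamma=S_{n}\). Baird~\cite{Baird} and Franz~\cite[Prop.~1.6]{Franz} treated real curves, and Orts~\cite{Orts} arbitrary finite Galois-maximal complexes.

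Our results rest on a condition that lies between equivariant formality and degeneration. We call \(X\) \emph{split} if its singular chains are equivariantly quasi-isomorphic to its homology. For discrete~\(G\) this means that the chain complex is isomorphic to \(\bigoplus_{q}H_{q}(X)[q]\) in the derived category~\(D(\kk G)\), as in Deligne's work~\cite{Deligne}; the general definition is in Section~\ref{sec:proofs}. Split complexes are degenerate, and \(X\) is equivariantly formal if and only if it is split with trivial action on~\(H(X)\), see Lemma~\ref{lem:split}. For \(p=0\), a Sylow \(p\)-subgroup is understood to be trivial.

\begin{theorem}
  \label{thm:main}
  Let \(G\) be a topological group, \(X\) a split \(G\)-complex and \(\Gamma\subset S_{n}\). Assume that the image~\(Q\) of~\(G\) in~\(\Aut H(X)\) is finite, and let \(P\) be a Sylow \(p\)-subgroup of~\(Q\). Then \(X^{\Gamma}\) is split, hence degenerate, in each of the following cases:
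  \begin{enumerate}
  \item \label{main-1} \(P=1\), and \(\Gamma\) is arbitrary.
  \item \label{main-2} \(P\cong\Z_{2}\), and \(\Gamma\) has no element of order~\(4\).
  \item \label{main-3} \(\Gamma=S_{n}\), and \(H(X)\) is a permutation module over~\(P\).
  \item \label{main-4} \(\Gamma=S_{n}\), \(P\cong\Z_{p}\), and a generator of~\(P\) acts on~\(H(X)\) with Jordan blocks of sizes \(1\),~\(p-1\) and~\(p\) only.
  \item \label{main-5} \(\Gamma=S_{n}\) and \(P\cong\Z_{4}\).
  \end{enumerate}
  Moreover, \(G\) acts on~\(H(X^{\Gamma})\) through~\(Q\).
\end{theorem}

Franz's theorem is the case~\(Q=1\). For \(G=\Z_{p}\) the condition on Jordan blocks turns out to be automatic. The resulting list of groups cannot be enlarged:

\begin{theorem}
  \label{thm:split}
  Let \(G\) be a finite group. All symmetric products of all split \(G\)-complexes are split if and only if the Sylow \(p\)-subgroups of~\(G\) are trivial or isomorphic to \(\Z_{p}\) or~\(\Z_{4}\).
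\end{theorem}

We can now answer Baird's question for every finite group, both as it was posed and for symmetric products alone.

\begin{theorem}
  \label{thm:finite}
  Let \(G\) be a finite group. Degeneration passes to \(\Gamma\)-products for all~\(\Gamma\) if and only if \(|G|\) is invertible in~\(\kk\). Moreover, the following are equivalent:
  \begin{enumerate}
  \item \label{fin-1} Degeneration passes to all symmetric products.
  \item \label{fin-2} Degeneration passes to \(\Gamma\)-products for some~\(\Gamma\subset S_{n}\) with~\(n\ge2\).
  \item \label{fin-3} Every degenerate \(G\)-complex is split.
  \item \label{fin-4} Either \(|G|\) is invertible in~\(\kk\), or \(p\in\{2,3\}\) and \(G\) has a subgroup of order~\(p\) that is its own centralizer.
  \end{enumerate}
\end{theorem}

Orts's theorem is statement~\eqref{fin-1} for~\(G=\Z_{2}\); our proof is independent of his. Condition~\eqref{fin-4} also holds for dihedral groups of twice odd order if \(p=2\), and for \(\Z_{3}\), \(S_{3}\), \(A_{4}\), \(S_{4}\) and~\(A_{5}\) if \(p=3\). All counterexamples that we construct for finite groups are finite \(G\)-CW~complexes.

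The next result completes the answer for compact Lie groups in characteristic~\(0\), where its hypotheses on~\(\kk\) always hold. For instance, over~\(\Q\) the answer is positive for~\(O(2m)\) and negative for~\(O(2m+1)\), where \(m\ge1\).

\begin{theorem}
  \label{thm:lie}
  Let \(G\) be a compact Lie group with identity component~\(G^{0}\ne1\), and set \(\pi=G/G^{0}\). Assume that \(|\pi|\) is invertible in~\(\kk\) and that \(H^{*}(BG^{0})\) is an integral domain. If \(\pi\) acts faithfully on~\(H^{*}(BG^{0})\), then degeneration passes to \(\Gamma\)-products for all~\(\Gamma\). Otherwise it does so for no~\(\Gamma\subset S_{n}\) with~\(n\ge2\).
\end{theorem}

We return to involutions. Since any finite group acts freely on itself, the following shows that Theorem~\ref{thm:main}\,\eqref{main-2} is the best possible statement in terms of the abstract group~\(\Gamma\).

\begin{proposition}
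  \label{prop:involution}
  Let \(G=\Z_{2}\) and \(\kk=\Z_{2}\). Assume that \(\Gamma\subset S_{n}\) is abelian, equals~\(A_{n}\) or acts freely on~\(\{1,\dots,n\}\). Then degeneration passes to \(\Gamma\)-products if and only if \(\Gamma\) has no element of order~\(4\).
\end{proposition}

\begin{corollary}
  \label{cor:GM}
  If \(X\) is a Galois-maximal quasi-projective variety and \(\Gamma\) has no element of order~\(4\), then \(X^{\Gamma}\) is Galois-maximal. This applies to the cyclic products \(X^{n}/\Z_{n}\) with~\(4\nmid n\).
\end{corollary}

\begin{example}
  \label{ex:ellipsoid}
  Let \(X=\CP^{1}\times\CP^{1}\) with the involution \((z,w)\mapsto(\bar w,\bar z)\). This is the ellipsoid, with real locus~\(S^{2}\). The involution swaps the two generators of~\(H^{2}(X;\Z_{2})\), so that \(X\) is Galois-maximal. We will see that the cyclic product \(X^{4}/\Z_{4}\) is not. Thus Baird's question has a negative answer already for smooth real projective surfaces.
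\end{example}

For finite groups, one finer problem is not settled here.

\begin{question}
  Let \(p\in\{2,3\}\), and let \(G\) have a self-centralizing subgroup of order~\(p\). For exactly which permutation groups~\(\Gamma\) does degeneration pass to \(\Gamma\)-products?
\end{question}

\section{Proofs}
\label{sec:proofs}

Like Franz, we start from Dold's description of \(\Gamma\)-products as functors of simplicial vector spaces~\cite{Dold}. This reduces Theorem~\ref{thm:main} to a statement about finite \(p\)-groups. For symmetric products the essential case is then the \(p\)-th symmetric power of an augmentation ideal, which we treat by Smith theory.

Let \(\GG\) be the simplicial group of singular simplices in~\(G\). A \(\GG\)-module is a simplicial \(\kk\)-vector space with a linear \(\GG\)-action. Examples are the singular chains~\(C(X)\) of a \(G\)-complex and, given a fixed base point, the reduced chains~\(\rC(X)\); then \(C(X)=\kk\oplus\rC(X)\). We write \(M\simeq M'\) if two \(\GG\)-modules are joined by a zigzag of equivariant quasi-isomorphisms. For a representation~\(V\) of~\(\pi_{0}(G)\), let \(V[m]\) be the tensor product of~\(V\) with the reduced chains of the simplicial sphere \(\Delta^{m}/\partial\Delta^{m}\). We call \(M\) \emph{split} if
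\begin{equation}
  M\simeq\bigoplus_{q\ge0}H_{q}(M)[q],
\end{equation}
and we call \(X\) split if \(C(X)\) is.

The skeleta of~\(B\GG\) filter the coinvariants \((C(E\GG)\otimes M)_{\GG}\). This gives a spectral sequence with
\begin{equation}
  \label{eq:ss}
  E^{2}_{s,q}=H_{s}(BG;H_{q}(M))
\end{equation}
that is natural and additive in~\(M\). We call \(M\) degenerate if it degenerates at~\(E^{2}\). For \(M=C(X)\) it is the homological Serre spectral sequence of~\(X_{G}\), compare the proof of~\cite[Lemma~2.3]{Franz}, and its dual is the cohomological one. Direct summands of degenerate modules are degenerate.

\begin{lemma}
  \label{lem:split}
  Split \(\GG\)-modules are degenerate. A \(G\)-complex~\(X\) is equivariantly formal if and only if it is split and \(G\) acts trivially on~\(H(X)\).
\end{lemma}

\begin{proof}
  For a split module, \eqref{eq:ss} is a direct sum of spectral sequences with one row each. This proves the first claim and the ``if'' part of the second.

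  Let \(X\) be equivariantly formal, with singular set~\(\XX\). Then \(H(X)\to H(X_{G})\) is injective. Choose a retraction, and realize it by a map of simplicial vector spaces to get the last arrow in
  \begin{equation}
    C(X)\leftarrow C(E\GG\times\XX)\to C(E\GG\times_{\GG}\XX)\to\bigoplus_{q}H_{q}(X)[q].
  \end{equation}
  All maps are equivariant for the trivial action on the last two terms. The first map is a quasi-isomorphism, and so is the composition of the other two.
\end{proof}

A functor of one or several vector spaces can be applied degreewise to \(\GG\)-modules. It respects the relation~\(\simeq\), because quasi-isomorphisms of simplicial vector spaces are homotopy equivalences and these are preserved~\cite[Thm.~5.6]{Dold}. For the functor \(F_{\Gamma}(V)=(V^{\otimes n})_{\Gamma}\) and any \(G\)-complex~\(X\) we have
\begin{equation}
  \label{eq:dold}
  C(X^{\Gamma})\simeq F_{\Gamma}(C(X)),
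\end{equation}
see~\cite[\S 7]{Dold} and the proof of~\cite[Thm.~1.1]{Franz}. In the pointed case one has likewise \(\rC(X^{\wedge n}/\Gamma)\simeq F_{\Gamma}(\rC(X))\), and this is a direct summand of~\eqref{eq:dold}. If the index of~\(\Gamma'\subset\Gamma\) is invertible in~\(\kk\), then the transfer makes \(F_{\Gamma}\) a direct summand of~\(F_{\Gamma'}\).

For finite~\(G\) we identify \(\GG\)-modules with non-negatively graded complexes of \(\kk G\)-modules via the Dold--Kan correspondence. Then \(\simeq\) means isomorphism in~\(D(\kk G)\), and \eqref{eq:ss} converges to the hyperhomology~\(H_{*}(G;M)\).

\begin{lemma}
  \label{lem:closure}
  For finite groups, the class of split complexes contains all complexes with homology in a single degree. It is closed under direct sums, direct summands, tensor products, restriction, induction and inflation. A complex is split if its restriction to a Sylow \(p\)-subgroup is.
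\end{lemma}

\begin{proof}
  A complex~\(M\) is split if and only if for each~\(q\) there is a morphism \(M\to H_{q}(M)[q]\) in~\(D(\kk G)\) inducing the identity on~\(H_{q}\). This property is inherited by summands. The last claim follows since \(M\) is a summand of the complex induced from its restriction to a Sylow subgroup. The other claims are immediate.
\end{proof}

From now until the proof of Theorem~\ref{thm:main} we assume \(p>0\). Let \(P\ne1\) be a cyclic \(p\)-group, \(L\subset P\) its subgroup of order~\(p\) and \(I\subset\kk P\) the augmentation ideal. Every \(\kk P\)-module~\(V\) is a direct sum of Jordan blocks; \(I\) is the block of size~\(|P|-1\). Let \(t(V)\) be the number of non-free blocks. It equals \(\dim H_{s}(P;V)\) for every~\(s\ge1\). The following criterion is well known for~\(P=L\), see~\cite{Krasnov} and~\cite[Sec.~4]{BNS}.

\begin{lemma}
  \label{lem:count}
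  A finite pointed \(P\)-CW~complex~\(Z\) is degenerate if and only if
  \begin{equation*}
    \dim H_{d}(P;\rC(Z^{L}))=t(\rH(Z))
  \end{equation*}
  for all large~\(d\). For~\(P=L\) the left-hand side is \(\dim\rH(Z^{P})\).
\end{lemma}

\begin{proof}
  In large total degree~\(d\), the right-hand side is the dimension of the second page for~\(\rC(Z)\). The left-hand side is that of the limit, as \(P\) acts freely outside~\(Z^{L}\). So the condition says that all differentials vanish in large total degrees. The cap product with a generator of~\(H^{2}(P)\) commutes with the differentials and maps \(E^{2}_{s+2,q}\) onto~\(E^{2}_{s,q}\) for~\(s\ge1\). By induction on the page, the differentials then vanish in all degrees.
\end{proof}

Call a \(\kk G\)-module~\(V\) \emph{detecting} if every non-zero class in~\(\Ext^{r}_{\kk G}(V,V')\), for any~\(V'\) and~\(r\ge2\), induces a non-zero map \(H_{*}(G;V)\to H_{*-r}(G;V')\). Maps that are invisible to Tate cohomology are known as ghosts. The special role of \(\Z_{2}\) and~\(\Z_{3}\) for ghosts, and the ghosts of the form~\(g-1\) that we use later on, come from work of Benson, Chebolu, Christensen and Min\'a\v c on the generating hypothesis \cite{BCCM},~\cite{CCM}.

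\begin{lemma}
  \label{lem:ghost}
  Let \(G\) be finite.
  \begin{enumerate}
  \item \label{gh-1} A degenerate complex~\(M\) is split if all its homology modules, except possibly the highest non-zero one, are detecting.
  \item \label{gh-2} Over a cyclic \(p\)-group~\(P\), sums of copies of \(\kk\),~\(I\) and~\(\kk P\) are detecting.
  \item \label{gh-3} If \(p\le3\) and \(G\) has a self-centralizing subgroup~\(P\) of order~\(p\), then \(P\) is a Sylow subgroup, and all \(\kk G\)-modules are detecting.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{gh-1} Write \(H_{q}=H_{q}(M)\). By the criterion in the proof of Lemma~\ref{lem:closure}, it suffices to split each truncation~\(\tau_{\le N}M\). If \(\tau_{\le N-1}M\) is split, then \(\tau_{\le N}M\) is the fibre of a morphism
  \begin{equation}
    \phi\colon\bigoplus_{q<N}H_{q}[q]\to H_{N}[N+1]
  \end{equation}
  with components in~\(\Ext^{N+1-q}(H_{q},H_{N})\). The second page for~\(M\) surjects onto that for~\(\tau_{\le N}M\), so the truncation is degenerate. Hence \(H_{*}(G;H_{N}[N])\) injects into \(H_{*}(G;\tau_{\le N}M)\), which means that \(\phi\) induces zero on~\(H_{*}(G;-)\). The hypothesis now gives \(\phi=0\).

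  \eqref{gh-2} It is enough to treat each summand, and there is nothing to prove for~\(\kk P\). We have \(\kk=\Omega^{0}\kk\) and \(I=\Omega^{1}\kk\). Evaluation on the canonical element of~\(\hat H^{j}(P;\Omega^{j}\kk)\) identifies \(\Ext^{r}(\Omega^{j}\kk,V')\) with the Tate group~\(\hat H^{r+j}(P;V')\). So a non-zero class acts non-trivially on Tate cohomology. By periodicity it does so in very negative degrees, that is, on homology.

  \eqref{gh-3} If \(P\) were not a Sylow subgroup, it would lie in a group of order~\(p^{2}\), which is abelian. A non-zero class~\(\phi\in\Ext^{r}_{\kk G}(V,V')\) thus restricts non-trivially to~\(P\). Since \(p\le3\), part~\eqref{gh-2} applies to all \(\kk P\)-modules, and \(\phi\) is non-zero on~\(\hat H^{*}(P;V)\). Distinct conjugates of~\(P\) intersect trivially, so the stable element theorem gives
  \begin{equation}
    \hat H^{*}(G;-)=\hat H^{*}(P;-)^{N_{G}(P)/P}.
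  \end{equation}
  The group~\(N_{G}(P)/P\) embeds into~\(\Aut P\). If it is trivial, we are done. Otherwise \(p=3\), and it has order~\(2\) and acts by~\(-1\) on a generator~\(u\in H^{2}(P)\). Multiplication by~\(u\) is then an isomorphism that commutes with~\(\phi\) and exchanges the two eigenspaces. Hence \(\phi\) is non-zero on the invariants, and powers of~\(u^{-2}\) move this to very negative degrees.
\end{proof}

We write \(\Sym^{p}\), \(\Lambda^{p}\) and \(\Div^{p}\) for the symmetric, exterior and divided power, so that \(\Div^{p}V=(V^{\otimes p})^{S_{p}}\). Over~\(\kk=\Z_{p}\) there is a natural exact sequence
\begin{equation}
  \label{eq:norm}
  0\to V\xrightarrow{\;\delta\;}\Sym^{p}V\xrightarrow{\;\nu\;}\Div^{p}V\to V\to0,
\end{equation}
where \(\delta(v)=v^{p}\) and \(\nu\) is symmetrization. We also need the d\'ecalage isomorphisms
\begin{equation}
  \label{eq:decalage}
  \Sym^{p}(V[1])\simeq(\Lambda^{p}V)[p],
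  \qquad
  \Sym^{p}(V[m+2])\simeq\Div^{p}(V[m])[2p]
\end{equation}
for~\(m\ge0\). They hold in any ringed topos~\cite[Prop.~I.4.3.2.1]{Illusie}, in particular equivariantly. The next lemma is classical; we include a proof because naturality matters.

\begin{lemma}
  \label{lem:homology}
  Let \(m\ge1\). The homology of~\(\Sym^{p}(\kk[m])\) has total dimension~\(m-1\) and vanishes in degrees~\(\le m+1\). For \(m\ge2\) and finite-dimensional~\(V\) there are natural isomorphisms
  \begin{equation*}
    H_{j}(\Sym^{p}(V[m]))\cong
    \begin{cases}
      V\otimes H_{j}(\Sym^{p}(\kk[m])) & \text{if \(j\ne pm\),} \\
      (V^{\otimes p}\otimes\sgn^{\otimes m})^{S_{p}} & \text{if \(j=pm\).}
    \end{cases}
  \end{equation*}
\end{lemma}

\begin{proof}
  The vanishing follows from~\eqref{eq:decalage}, and so does the dimension for~\(m\le2\). By~\eqref{eq:norm} and the vanishing, the homology of~\(\Div^{p}(\kk[m])\) is that of~\(\Sym^{p}(\kk[m])\) together with one class in each of the degrees \(m\) and~\(m+1\). The dimension formula follows by induction.

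  For any direct sum \(M=\bigoplus M_{i}\) we have
  \begin{equation}
    \label{eq:sum}
    \Sym^{p}M=\bigoplus_{i}\Sym^{p}M_{i}\;\oplus\!\bigoplus_{\substack{\sum a_{i}=p\\ \text{all }a_{i}<p}}\bigotimes_{i}\Sym^{a_{i}}M_{i}.
  \end{equation}
  Each mixed term is naturally a direct summand of~\(\bigotimes_{i}M_{i}^{\otimes a_{i}}\). For \(M_{i}=V_{i}[m]\) it therefore has homology only in degree~\(pm\). So \(V\mapsto H_{j}(\Sym^{p}(V[m]))\) is an additive functor for~\(j\ne pm\), which gives the first case.

  The normalized complex of~\(\Sym^{p}(V[m])\) is \((V^{\otimes p}\otimes N)_{S_{p}}\), where \(N\) is the reduced normalized complex of the \(pm\)-dimensional sphere \((\Delta^{m}/\partial\Delta^{m})^{\wedge p}\). The group~\(S_{p}\) acts freely outside a subcomplex of codimension~\(m\ge2\). In the top two degrees we can thus replace coinvariants by invariants. Taking invariants is left exact, and \(H_{pm}(N)=\sgn^{\otimes m}\), whence the second case.
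\end{proof}

For a pointed space~\(Y\) we set \(\rSP(Y)=Y^{\wedge p}/S_{p}\). Its points other than the base point are the multisets of \(p\)~points in~\(Y\smallsetminus\{*\}\), and the diagonal \(Y\to\rSP(Y)\) induces the map~\(\delta\) on reduced chains. If a group~\(L\) of order~\(p\) acts on~\(Y\), then an invariant multiset either consists of fixed points or is a single free orbit. Hence
\begin{equation}
  \label{eq:fixed}
  \rSP(Y)^{L}=\rSP(Y^{L})\cup_{Y^{L}}Y/L,
\end{equation}
where \(Y^{L}\) is embedded into~\(\rSP(Y^{L})\) diagonally.

\begin{proposition}
  \label{prop:key}
  Let \(P=\Z_{p}\) with \(p\)~odd, or let \(P=\Z_{4}\) and~\(p=2\). Then \(\Sym^{p}(I[m])\) is split for all~\(m\ge0\). For odd~\(p\) its homology is a sum of copies of \(\kk\),~\(I\) and~\(\kk P\).
\end{proposition}

\begin{proof}
  The module~\(I\) is isomorphic to the quotient of~\(\kk P\) by the norm element. Multiplication by this element gives an exact sequence
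  \begin{equation}
    0\to\Sym^{p-1}(\kk P)\to\Sym^{p}(\kk P)\to\Sym^{p}I\to0.
  \end{equation}
  The group~\(P\) permutes the monomials of degree~\(p-1\) freely. In degree~\(p\) there is one non-free orbit, formed by the products over the cosets of~\(L\). Because free modules are injective and all finite-dimensional \(\kk P\)-modules are self-dual, we get
  \begin{equation}
    \label{eq:SymI}
    \Div^{p}I\cong\Sym^{p}I\cong\kk[P/L]\oplus(\text{free}).
  \end{equation}
  For odd~\(p\) we also have \(\Lambda^{p}I=0\) since \(\dim I=p-1\). Together with~\eqref{eq:decalage} this proves the claims for~\(m\le1\).

  Let \(m\ge2\), and apply Lemma~\ref{lem:homology}. In degrees below~\(pm\) the homology of~\(\Sym^{p}(I[m])\) consists of copies of~\(I\). In degree~\(pm\) it is \(\Lambda^{p}I=0\) if \(pm\) is odd, and \(\Div^{p}I\) otherwise. By~\eqref{eq:SymI}, the number of non-free blocks in any degree~\(j\) equals \(\dim H_{j}(\Sym^{p}(\kk[m]))\). Thus
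  \begin{equation}
    \label{eq:t}
    t\bigl(H(\Sym^{p}(I[m]))\bigr)=m-1.
  \end{equation}

  Now consider the join \(Y=S^{m-1}*P=S^{m-1}\cup(P\times D^{m})\), where \(P\) acts trivially on the sphere, which contains the base point. We have \(\rC(Y)\simeq I[m]\). By~\eqref{eq:fixed}, \(\rSP(Y)^{L}\) arises from~\(\rSP(S^{m-1})\) by attaching \(P/L\times D^{m}\), each disc along the diagonal \(S^{m-1}\to\rSP(S^{m-1})\). The diagonal is zero in reduced homology by Lemma~\ref{lem:homology}. Being a map of trivial \(P\)-spaces, it is therefore zero in~\(D(\kk P)\). It follows that
  \begin{equation}
    \rC\bigl(\rSP(Y)^{L}\bigr)\simeq\Sym^{p}(\kk[m-1])\oplus\kk[P/L][m].
  \end{equation}
  In large degrees the hyperhomology of this complex has dimension \((m-2)+1\). This agrees with~\eqref{eq:t}, so \(\rSP(Y)\) is degenerate by Lemma~\ref{lem:count}. Parts \eqref{gh-1} and~\eqref{gh-2} of Lemma~\ref{lem:ghost} show that \(\rC(\rSP(Y))\simeq\Sym^{p}(I[m])\) is split.
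\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set \(M=\bigoplus_{q}H_{q}(X)[q]\). By~\eqref{eq:dold} we have \(C(X^{\Gamma})\simeq F_{\Gamma}(M)\), and \(\GG\) acts on the latter through~\(Q\). This proves the last assertion. A splitting over~\(Q\) pulls back to one over~\(\GG\). By Lemma~\ref{lem:closure} it is thus enough to show that \(F_{\Gamma}(M)\) is split over~\(P\). In case~\eqref{main-1} this is clear.

  In case~\eqref{main-2} let \(P=\{1,\tau\}\). Using the transfer, we replace \(\Gamma\) by a Sylow \(2\)-subgroup~\(E\), which is elementary abelian by assumption. All \(\kk P\)-modules are permutation modules. Hence \(M\simeq\rC(\bigvee_{s\in S}S^{a(s)})\) for some \(P\)-set~\(S\) and some invariant function~\(a\) on it. This gives
  \begin{equation}
    \label{eq:colourings}
    F_{E}(M)\simeq\bigoplus_{[c]}\rC(S^{U_{c}}/E_{c}),
    \qquad
    U_{c}=\bigoplus_{i=1}^{n}\R^{a(c(i))}.
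  \end{equation}
  Here \([c]\) runs through the \(E\)-orbits of maps \(c\colon\{1,\dots,n\}\to S\), the group~\(E_{c}\) is the stabilizer of~\(c\), and \(S^{U}\) denotes the one-point compactification of~\(U\). Two summands that are exchanged by~\(\tau\) form a complex induced from the trivial group, which is split.

  If \(\tau\) preserves~\([c]\), then \(\tau\circ c=c\circ\gamma\) for some~\(\gamma\in E\), and \(\tau\) acts on~\(S^{U_{c}}/E_{c}\) by the coordinate permutation~\(\gamma\). This makes \(U_{c}\) a real representation of~\(E_{c}\times P\). Decompose it into lines \(\mu_{j}\otimes\sigma_{j}\), \(1\le j\le r\), and let \(T_{j}\) be the circle~\(S^{\sigma_{j}}\). Its reduced homology is one-dimensional, so \(\rC(T_{j})\simeq\kk[1]\). Moreover, \(S^{\mu_{j}\otimes\sigma_{j}}\wedge T_{j}\cong T_{j}\wedge T_{j}\), where \(e\in E_{c}\) swaps the two factors on the right if \(\mu_{j}(e)=-1\) and acts trivially otherwise. Consequently,
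  \begin{equation}
    \rC(S^{U_{c}}/E_{c})[r]
    \simeq\Bigl(\bigotimes_{j}\rC(T_{j})^{\otimes2}\Bigr)_{E_{c}}
    \simeq\Bigl(\bigotimes_{j}\kk[1]^{\otimes2}\Bigr)_{E_{c}},
  \end{equation}
  because the middle term is a functor of the~\(\rC(T_{j})\), applied degreewise. On the last complex \(P\) acts trivially. So all summands in~\eqref{eq:colourings} are split.

  In the remaining cases we may assume \(P\ne1\), and that \(p\) is odd in case~\eqref{main-4}. Let \(\cA\) be the class of permutation modules in case~\eqref{main-3}, that of sums of copies of \(\kk\),~\(I\) and~\(\kk P\) in case~\eqref{main-4}, and that of all \(\kk P\)-modules in case~\eqref{main-5}. Each member of~\(\cA\) is a direct sum of transitive permutation modules and, in the last two cases, copies of~\(I\). (For~\(\Z_{4}\), the blocks of sizes \(1\),~\(2\) and~\(4\) are permutation modules.) These modules are finite-dimensional and indecomposable, so \(\cA\) is closed under direct summands by the Krull--Schmidt theorem for infinite sums~\cite{Warfield}. It is also closed under tensor products, since \(I\otimes I\cong\kk\oplus(\text{free})\).

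  Call a complex \emph{good} if it is split with homology in~\(\cA\). Sums, summands and tensor products of good complexes are good. We claim that \(\Sym^{p}\) preserves good complexes. By~\eqref{eq:sum} and Proposition~\ref{prop:key}, we only have to consider \(\kk[S][m]\) for a finite \(P\)-set~\(S\). Apply~\eqref{eq:sum} to the decomposition given by the basis~\(S\). The pure terms add up to the good complex \(\kk[S]\otimes\Sym^{p}(\kk[m])\). The mixed terms are permuted by~\(P\), and the homology of each is at most one-dimensional and lies in degree~\(pm\). Their sum is therefore split. Its homology is a permutation module because a \(p\)-group acts trivially on any line it preserves. This proves the claim.

  Finally, let \(n=\sum n_{i}\,p^{i}\) be the \(p\)-adic expansion. Let \(W\subset S_{n}\) be the product over all~\(i\) of \(n_{i}\)~copies of the \(i\)-fold wreath power of~\(S_{p}\). It contains a Sylow \(p\)-subgroup of~\(S_{n}\), so \(F_{S_{n}}(M)\) is a summand of~\(F_{W}(M)\). The functor~\(F_{W}\) is a tensor product of iterates of~\(\Sym^{p}\). As \(M\) is good, so are \(F_{W}(M)\) and~\(F_{S_{n}}(M)\).
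\end{proof}

Two more lemmas are needed for Theorem~\ref{thm:split}. The first uses that the chains of a space are defined over the integers.

\begin{lemma}
  \label{lem:blocks}
  If \(p>0\) and \(X\) is a split \(\Z_{p}\)-complex, then all Jordan blocks of~\(H(X)\) have size \(1\),~\(p-1\) or~\(p\).
\end{lemma}

\begin{proof}
  Let \(g\) generate \(P=\Z_{p}\), and set \(x=g-1\in\Z P\). From \((1+x)^{p}=1\) we get \(x^{p}=-pxu\) with~\(u\in1+x\,\Z P\). The integral chain complex~\(K\) of~\(EP\times X\) is free over~\(\Z P\). Since \(X\) is split, there are equivariant chain maps \(f_{q}\colon K\to H_{q}(X)[q]\) sending each \(q\)-cycle modulo~\(p\) to its class.

  Let \(v\in H_{q}(X)\) satisfy \(x^{p-2}v=0\), and let \(c\in K_{q}\) represent it. Then \(x^{p-2}c=de+pw\) for some chains \(e\) and~\(w\), hence
  \begin{equation}
    d(x^{2}e)=-p\,(xuc+x^{2}w).
  \end{equation}
  So \(x^{2}e\) is a cycle modulo~\(p\), with class \(x^{2}f_{q+1}(e)\). Applying the Bockstein homomorphism~\(\beta\) gives
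  \begin{equation}
    x^{2}\beta(f_{q+1}(e))=-xuv-x^{2}f_{q}(w).
  \end{equation}
  Therefore \(xv\in x^{2}H_{q}(X)\). This fails if \(v\) generates a block of size between \(2\) and~\(p-2\).
\end{proof}

The second lemma provides an obstruction to splitting. For~\(m=1\) it is a dual form of the class studied by Petrov~\cite{Petrov}. Similar phenomena are known for group actions on tori, where the integral spectral sequence degenerates for linear actions of~\(\Z_{p}\)~\cite{AGPP}, while non-zero differentials occur for~\((\Z_{p})^{2}\)~\cite{Totaro}.

\begin{lemma}
  \label{lem:diagonal}
  Let \(p>0\), and let \(V\) be a finite-dimensional representation of a finite group~\(A\). Assume that \(m\ge2\), or that \(m=1\) and \(p\) is odd. If \(\Sym^{p}(V[m+2])\) is split, then \(\delta\colon V[m]\to\Sym^{p}(V[m])\) vanishes in~\(D(\kk A)\).
\end{lemma}

\begin{proof}
  By~\eqref{eq:decalage}, the complex \(\Div^{p}(V[m])\) is split, and the homology of~\(\Sym^{p}(V[m])\) lies in degrees~\(\ge m+2\). In these degrees \(\nu\) is an isomorphism on homology by~\eqref{eq:norm}. Composing \(\nu\) with the projection onto the corresponding summands of~\(\Div^{p}(V[m])\) gives an isomorphism in~\(D(\kk A)\). Hence \(\nu\delta=0\) implies~\(\delta=0\).
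\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
  For the ``if'' part we can assume by Lemma~\ref{lem:closure} that \(G\) is \(1\),~\(\Z_{p}\) or~\(\Z_{4}\). The claim then follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks}.

  Suppose that the Sylow subgroups are of any other type. For odd~\(p\), the group~\(G\) then has a subgroup~\(A\) of order~\(p^{2}\). For~\(p=2\) it has a subgroup~\(A\) isomorphic to \((\Z_{2})^{2}\),~\(\Z_{8}\) or the quaternion group~\(Q_{8}\), because a \(2\)-group with a single involution is cyclic or generalized quaternion. We will find a finite pointed \(A\)-CW~complex~\(Y\) such that
  \begin{equation}
    \delta_{Y}\colon\rC(Y)\to\rC(\rSP(Y))
  \end{equation}
  is non-zero in~\(D(\kk A)\), and whose reduced homology is concentrated in degree~\(1\) for odd~\(p\) and in degree~\(2\) for~\(p=2\). By Lemma~\ref{lem:diagonal}, \(SP^{p}(\Sigma^{2}Y)\) is then not split. The \(G\)-complex \(X=G_{+}\wedge_{A}\Sigma^{2}Y\) has reduced homology in a single degree, so it is split. Since \(\Sigma^{2}Y\) is an \(A\)-equivariant retract of~\(X\), the product \(SP^{p}(X)\) is not split.

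  Let \(A=(\Z_{p})^{2}\), and let \(Y\) be \(S^{0}*A\) or \(S^{0}*A*A\). The action is free outside~\(S^{0}\), so that both \(Y\) and~\(\rSP(Y)\) have the fixed point set~\(S^{0}\). By the localization theorem~\cite[Sec.~III.3]{tomDieck}, the diagonal is non-zero in reduced equivariant cohomology. Thus \(\delta_{Y}\ne0\).

  Let \(A=\Z_{p^{2}}\) and \(Y=S^{0}*A\), and let \(L\subset A\) have order~\(p\). By~\eqref{eq:fixed} we have \(\rSP(Y)^{L}=S^{0}*(A/L)\), whose reduced chain complex is the cone of~\(\kk[A/L]\to\kk\). The map \(H_{d}(L;\kk)\to H_{d}(A;\kk)\) vanishes for odd~\(d\). Hence the inclusion \(S^{0}\to\rSP(Y)^{L}\) is non-zero in reduced equivariant homology in odd degrees. In large odd degrees the same holds for \(S^{0}\to\rSP(Y)\). This map factors through the diagonal of~\(Y\), so again \(\delta_{Y}\ne0\).

  It remains to treat \(A=\Z_{8}\) and~\(A=Q_{8}\). Let \(L\) be the unique subgroup of order~\(2\), and set \(B=A/L\) and \(Z=S^{0}*B\). We attach finitely many free \(A\)-orbits of \(2\)-cells to the graph~\(Z\) to get a simply connected complex~\(Y\). The restriction of~\(\delta_{Y}\) to~\(Z\) is the composition
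  \begin{equation}
    \label{eq:composition}
    \rC(Z)\xrightarrow{\;\delta_{Z}\;}\rC(\rSP(Z))\to\rC(\rSP(Y)^{L})\to\rC(\rSP(Y)).
  \end{equation}
  We consider it in the stable category of~\(A\), the quotient of the bounded derived category by the perfect complexes~\cite[Thm.~2.1]{Rickard}. Write \(V=H_{1}(Z)\). Since \(B\) has order~\(4\), the two previous paragraphs and~\eqref{eq:decalage} show that \(\delta_{Z}\) is a non-zero element of \(\Ext^{1}_{\kk B}(V,\Lambda^{2}V)\). Inflation is injective on~\(\Ext^{1}\), and \(\Ext^{1}_{\kk A}\) agrees with its stable version. So \(\delta_{Z}\) is stably non-zero. By~\eqref{eq:fixed}, \(\rSP(Y)^{L}\) arises from~\(\rSP(Z)\) by attaching free \(B\)-orbits of \(2\)-cells. Because \(H_{1}(\rSP(Z))=0\), the attaching map vanishes in~\(D(\kk B)\), and the second map in~\eqref{eq:composition} has a left inverse. The third is a stable isomorphism as \(A\) acts freely outside~\(\rSP(Y)^{L}\). We conclude that \(\delta_{Y}\ne0\).
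\end{proof}

We now come to the counterexamples to Baird's question. They have two sources: smash products and elements of order~\(p^{2}\) in~\(\Gamma\).

\begin{lemma}
  \label{lem:smash}
  Let \(G\) be a topological group, and let \(Y\) and~\(Z\) be degenerate pointed \(G\)-complexes such that \(Y\wedge Z\) is not degenerate. Then \(X=Y\vee Z\) is degenerate, but \(X^{\Gamma}\) is not for any \(\Gamma\subset S_{n}\) with~\(n\ge2\).
\end{lemma}

\begin{proof}
  We have \(C(X)\simeq\kk\oplus\rC(Y)\oplus\rC(Z)\). In the expansion of the \(n\)-th tensor power, the stabilizer of the term \(\rC(Y)\otimes\rC(Z)\otimes\kk^{\otimes(n-2)}\) in~\(\Gamma\) acts trivially on it. So \(\rC(Y\wedge Z)\) is, up to equivalence, a direct summand of~\(F_{\Gamma}(C(X))\).
\end{proof}

\begin{proposition}
  \label{prop:smash}
  If a finite group~\(G\) violates condition~\eqref{fin-4} of Theorem~\ref{thm:finite}, then there are degenerate finite pointed \(G\)-CW~complexes \(Y\) and~\(Z\) such that \(Y\wedge Z\) is not degenerate.
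\end{proposition}

\begin{proof}
  It suffices to find \(Y\) and~\(Z\) for a subgroup~\(A\subset G\). Indeed, by Shapiro's lemma an \(A\)-complex is degenerate if and only if the induced \(G\)-complex is, and \(G_{+}\wedge_{A}(Y\wedge Z)\) is a retract of \((G_{+}\wedge_{A}Y)\wedge(G_{+}\wedge_{A}Z)\). Choose a subgroup~\(L\subset G\) of order~\(p\). By assumption, \(p\ge5\) or \(L\) is not self-centralizing.

  Assume \(p\ge5\), and take \(A=L\). Write \(x=g-1\) for a generator~\(g\). The space \(S^{2}\vee(S^{1}*L)\) is simply connected, and its second homotopy group is the direct sum of~\(\Z\) and the integral augmentation ideal. Let \(Y\) be obtained from it by attaching a free orbit of \(3\)-cells along~\((1,x^{2})\). Then \(H_{3}(Y)\) and~\(H_{2}(Y)\) are the kernel and cokernel of
  \begin{equation}
    \kk L\to\kk\oplus I,\qquad 1\mapsto(1,x^{2}).
  \end{equation}
  The kernel is generated by~\(x^{p-2}\) and the cokernel by~\((0,x)\). Both are Jordan blocks of size~\(2\), so that \(t(\rH(Y))=2\). Since \(Y^{L}=S^{2}\vee S^{1}\), Lemma~\ref{lem:count} shows that \(Y\) is degenerate. The tensor square of a block of size~\(2\) is the sum of blocks of sizes \(1\) and~\(3\), neither of which is free. Hence \(t(\rH(Y\wedge Y))=8\), whereas the reduced Betti sum of the fixed point set is~\(4\). So we can take~\(Z=Y\).

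  Now assume that some~\(g\notin L\) centralizes~\(L\), and let \(A\) be the abelian group generated by \(L\) and~\(g\). Choose a complex character~\(\lambda\) of~\(A\) that is non-trivial on~\(L\), and set \(Z=(A/L)_{+}\). The suspension~\(\Sigma Z\) is a wedge of circles~\(\ell_{a}\) indexed by~\(a\in A/L\). Let \(\phi\) be the equivariant self-map sending \(\ell_{a}\) to the loop~\(\ell_{ga}\,\ell_{a}^{-1}\), and let \(Y\) be the mapping cone of
  \begin{equation}
    \Sigma Z\xrightarrow{\;\phi\;}\Sigma Z=S^{0}\wedge\Sigma Z\hookrightarrow S^{\lambda}\wedge\Sigma Z.
  \end{equation}
  On reduced chains this is a morphism \(\kk[A/L][1]\to\kk[A/L][3]\). Thus \(\rH(Y)\) consists of one copy of~\(\kk[A/L]\) in each of the degrees \(2\) and~\(3\). The map~\(\phi\) induces \(g-1=0\) on~\(H_{*}(A;\kk[A/L])\). By the long exact sequence, \(H_{*}(A;\rC(Y))\) has the same dimension as the second page in each degree, so \(Y\) is degenerate. Clearly \(Z\) is degenerate, too.

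  The group~\(L\) acts trivially on~\(\rH(Y)\), which has dimension~\(2\,|A/L|\). The fixed point set~\(Y^{L}\) is the mapping cone of~\(\phi\). Its reduced Betti sum is smaller because \(g-1\) is non-zero on~\(\kk[A/L]\). By Lemma~\ref{lem:count}, \(Y\) is not degenerate over~\(L\). Equivalently, \(Y\wedge Z\cong A_{+}\wedge_{L}Y\) is not degenerate over~\(A\).
\end{proof}

\begin{proposition}
  \label{prop:gamma}
  Let \(p>0\), \(G=\Z_{p}\) and \(\gamma\in\Gamma\subset S_{n}\). Let \(\Gamma'\) be the group of all elements of~\(\Gamma\) that map each orbit of~\(\gamma^{p}\) in~\(\{1,\dots,n\}\) to itself. If no element~\(\eta\in\gamma\Gamma'\) satisfies \(\eta^{p}=1\), then there is a split finite pointed \(G\)-CW~complex~\(X\) such that \(X^{\Gamma}\) is not split.
\end{proposition}

\begin{proof}
  The element~\(\gamma\) normalizes~\(\Gamma'\), and \(\gamma^{p}\in\Gamma'\), but \(\gamma\notin\Gamma'\). Set \(\Gamma''=\langle\Gamma',\gamma\rangle\), and identify \(G\) with~\(\Gamma''/\Gamma'\). Then \(G\) acts on the set~\(S\) of orbits of~\(\gamma^{p}\). For even~\(a\ge2\) consider the split complex \(X=S_{+}\wedge S^{a}\), and decompose \(F_{\Gamma}(\rC(X))\) as in~\eqref{eq:colourings}. The projection \(\{1,\dots,n\}\to S\) is \(\Gamma''\)-equivariant and has stabilizer~\(\Gamma'\) in~\(\Gamma\). It contributes the summand \(\rC(S^{na}/\Gamma')\) with the natural action of~\(\Gamma''/\Gamma'\). Assume that this summand is split.

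  Let \(K\) be the reduced chain complex of a \(\Gamma''\)-CW~structure on~\(S^{na}\). The action preserves the orientation and is free outside a subcomplex of codimension at least~\(a\). Hence
  \begin{equation}
    0\to\kk\to K_{na}\to K_{na-1}\to\dots\to K_{na-a+1}
  \end{equation}
  is the beginning of an injective resolution~\(J\) of~\(\kk\) over~\(\Gamma''\), and in these degrees the norm identifies \(K_{\Gamma'}\) with~\(J^{\Gamma'}\). The truncation \(T=\tau^{\le a-2}(J^{\Gamma'})\) is therefore a shifted truncation of~\(K_{\Gamma'}\simeq\rC(S^{na}/\Gamma')\). It follows that \(\kk=H^{0}(T)\to T\) has a left inverse in~\(D(\kk G)\). So the inflation
  \begin{equation}
    H^{j}(G;\kk)\to H^{j}(G;T)=H^{j}(\Gamma'';\kk)
  \end{equation}
  is injective for~\(j\le a-2\).

  By hypothesis, all elements of order~\(p\) in~\(\Gamma''\) lie in~\(\Gamma'\). The inflation of a generator~\(u\in H^{2}(G;\kk)\) thus vanishes on every elementary abelian \(p\)-subgroup, and it is nilpotent by Quillen's theorem~\cite[Thm.~7.1]{Quillen}. Since \(u\) is not nilpotent, we have a contradiction for large~\(a\).
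\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  If \(|G|\) is invertible in~\(\kk\), then all \(G\)-complexes are split, and all statements hold. In the other case of~\eqref{fin-4}, Lemma~\ref{lem:ghost} gives~\eqref{fin-3}, and then \eqref{fin-1} follows from Theorem~\ref{thm:split}. Of course, \eqref{fin-1} implies~\eqref{fin-2}. If \eqref{fin-4} fails, take \(Y\) and~\(Z\) from Proposition~\ref{prop:smash}. Then \eqref{fin-2} fails by Lemma~\ref{lem:smash}. So does~\eqref{fin-3}, because a smash product of split complexes is split.

  For the first claim, assume that \(p\) divides~\(|G|\) and that degeneration passes to all \(\Gamma\)-products. Then \eqref{fin-3} holds, so all \(\Gamma\)-products of split \(G\)-complexes are split. Let \(L\subset G\) have order~\(p\), and let \(\Gamma\) be generated by a \(p^{2}\)-cycle~\(\gamma\). Proposition~\ref{prop:gamma} applies with \(\Gamma'=\langle\gamma^{p}\rangle\) and yields a split \(L\)-complex~\(X\) such that \(X^{\Gamma}\) is not split. But \(X\) is an \(L\)-equivariant retract of the split \(G\)-complex~\(G_{+}\wedge_{L}X\), a contradiction.
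\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
  Write \(R=H^{*}(BG^{0})\). By the transfer, the cohomological spectral sequence of a \(G\)-complex~\(X\) is the \(\pi\)-invariant part of the one for~\(G^{0}\). The latter has second page \(E_{2}=R\otimes H^{*}(X)\) and \(R\)-linear differentials.

  Assume that \(\pi\) acts faithfully on~\(R\) and that \(X\) is degenerate. The fraction field~\(F\) of~\(R\) is a Galois extension of that of~\(R^{\pi}\) with group~\(\pi\). By Galois descent, \(E_{2}^{\pi}\) spans \(F\otimes_{R}E_{2}\) over~\(F\). If \(E_{r}=E_{2}\), then \(d_{r}\) vanishes on~\(E_{2}^{\pi}\), hence everywhere because \(E_{2}\) is torsion-free. So \(X\) is equivariantly formal for~\(G^{0}\). By Franz's theorem the same is true of~\(X^{\Gamma}\), and taking invariants shows that \(X^{\Gamma}\) is degenerate for~\(G\).

  Now assume that the action on~\(R\) has a kernel~\(\kappa\ne1\). Embed \(G\) into a unitary group~\(U\). The action on~\(U\) by translations is free, and it is trivial in cohomology. Let \(Y_{0}\) be the mapping cone of \(\pi_{+}\to(\pi/\kappa)_{+}\). Its reduced cohomology is non-zero and has no \(\kappa\)-invariants. Set \(Y=U_{+}\wedge Y_{0}\) and~\(Z=\pi_{+}\). Then \((R\otimes\rH^{*}(Y))^{\pi}=0\), so \(Y\) is degenerate, as is~\(Z\). The reduced spectral sequence of~\(Y\wedge Z\) is that of~\(Y\) for the group~\(G^{0}\). Its second page \(R\otimes\rH^{*}(Y)\) has infinite dimension, while its limit \(H^{*}(U/G^{0})\otimes\rH^{*}(Y_{0})\) has finite dimension. Lemma~\ref{lem:smash} finishes the proof.
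\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:involution} and Corollary~\ref{cor:GM}]
  For \(G=\Z_{2}\), degenerate and split complexes are the same by Theorem~\ref{thm:finite}. If \(\Gamma\) has no element of order~\(4\), degeneration therefore passes to \(\Gamma\)-products by cases \eqref{main-1} and~\eqref{main-2} of Theorem~\ref{thm:main}. This implies the corollary, since quasi-projective varieties are triangulable and their \(\Gamma\)-products are again quasi-projective.

  Conversely, let \(\gamma\in\Gamma\) have order~\(4\); for \(\Gamma=A_{n}\) this forces \(n\ge6\), and we take \(\gamma=(1\,2\,3\,4)(5\,6)\). The orbits of~\(\gamma^{2}\) have at most two elements, so the group~\(\Gamma'\) in Proposition~\ref{prop:gamma} has exponent~\(2\). It commutes with~\(\gamma\): this is clear for abelian~\(\Gamma\), and in the other two cases \(\Gamma'=\langle\gamma^{2}\rangle\). Hence every element of~\(\gamma\Gamma'\) has square~\(\gamma^{2}\ne1\), and Proposition~\ref{prop:gamma} applies.
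\end{proof}

\begin{proof}[Proof of Example~\ref{ex:ellipsoid}]
  Here \(G=\Z_{2}\), \(\kk=\Z_{2}\), and \(\Gamma\) is generated by \(\gamma=(1\,2\,3\,4)\). The ellipsoid is degenerate, hence split, so that \(\kk G[2]\) is a direct summand of~\(C(X)\) in~\(D(\kk G)\). As in the proof of Proposition~\ref{prop:gamma} with~\(a=2\), it follows that \(C(X^{\Gamma})\) has the summand~\(\rC(Z)\), where \(Z=S^{8}/\langle\gamma^{2}\rangle\) with the involution induced by~\(\gamma\).

  We can write \(\R^{8}=\R^{2}\oplus\R^{2}\oplus\C^{2}\) with \(\gamma\) acting by \(1\),~\(-1\) and~\(i\), respectively. Thus \(Z=S^{4}\wedge\Sigma\RP^{3}\) has one-dimensional homology in each of the degrees \(6\),~\(7\) and~\(8\), and \(t(\rH(Z))=3\). A point \((u,v,w)\) gives a fixed point of~\(Z\) if and only if \(-v=v\) and \(iw=\pm w\), that is, \(v=w=0\). The fixed point set is therefore~\(S^{2}\), with reduced Betti sum~\(1\). By Lemma~\ref{lem:count}, \(Z\) is not degenerate, and neither is~\(X^{\Gamma}\).
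\end{proof}

\begin{thebibliography}{99}

\bibitem{AGPP}
A.~Adem, J.~Ge, J.~Pan, N.~Petrosyan,
Compatible actions and cohomology of crystallographic groups,
\emph{J. Algebra} \textbf{320} (2008), 341--353.

\bibitem{Baird}
T.~J.~Baird,
Symmetric products of a real curve and the moduli space of Higgs bundles,
\emph{J. Geom. Phys.} \textbf{126} (2018), 7--21; \texttt{arXiv:1611.09636}.

\bibitem{BCCM}
D.~J.~Benson, S.~K.~Chebolu, J.~D.~Christensen, J.~Min\'a\v c,
The generating hypothesis for the stable module category of a \(p\)-group,
\emph{J. Algebra} \textbf{310} (2007), 428--433.

\bibitem{BD}
I.~Biswas, S.~D'Mello,
M-curves and symmetric products,
\emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{127} (2017), 615--624.

\bibitem{BNS}
S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen, A.~Sarti,
Smith theory and irreducible holomorphic symplectic manifolds,
\emph{J. Topol.} \textbf{6} (2013), 361--390.

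\bibitem{CCM}
S.~K.~Chebolu, J.~D.~Christensen, J.~Min\'a\v c,
Freyd's generating hypothesis for groups with periodic cohomology,
\emph{Canad. Math. Bull.} \textbf{55} (2012), 48--59.

\bibitem{Deligne}
P.~Deligne,
Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales,
\emph{Publ. Math. IH\'ES} \textbf{35} (1968), 107--126.

\bibitem{tomDieck}
T.~tom Dieck,
\emph{Transformation groups},
de Gruyter, Berlin, 1987.

\bibitem{Dold}
A.~Dold,
Homology of symmetric products and other functors of complexes,
\emph{Ann. of Math.} \textbf{68} (1958), 54--80.

\bibitem{Franz}
M.~Franz,
Symmetric products of equivariantly formal spaces,
\emph{Canad. Math. Bull.} \textbf{61} (2018), 272--281; \texttt{arXiv:1604.08273}.

\bibitem{Illusie}
L.~Illusie,
\emph{Complexe cotangent et d\'eformations~I},
Lecture Notes in Math.~\textbf{239}, Springer, Berlin, 1971.

\bibitem{Krasnov}
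V.~A.~Krasnov,
Harnack--Thom inequalities for mappings of real algebraic varieties,
\emph{Math. USSR-Izv.} \textbf{22} (1984), 247--275.

\bibitem{Orts}
J.~Orts,
Symmetric products of Galois-Maximal varieties,
\texttt{arXiv:2403.09934}.

\bibitem{Petrov}
A.~Petrov,
Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator,
\texttt{arXiv:2302.11389}.

\bibitem{Quillen}
D.~Quillen,
The spectrum of an equivariant cohomology ring:~I,
\emph{Ann. of Math.} \textbf{94} (1971), 549--572.

\bibitem{Rickard}
J.~Rickard,
Derived categories and stable equivalence,
\emph{J. Pure Appl. Algebra} \textbf{61} (1989), 303--317.

\bibitem{Totaro}
B.~Totaro,
Cohomology of semidirect product groups,
\emph{J. Algebra} \textbf{182} (1996), 469--475.

\bibitem{Warfield}
R.~B.~Warfield, Jr.,
A Krull--Schmidt theorem for infinite sums of modules,
\emph{Proc. Amer. Math. Soc.} \textbf{22} (1969), 460--465.

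\end{thebibliography}

\end{document}
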